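\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\ex}{ex}
\newcommand{\Kc}[1]{K^{\mathrm{can}}_{#1}}

\title{Tur\'an problems for edge-ordered graphs with cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-ordered graph is a graph with a linear order on its edges. The extremal number $\ex_<(n,H)$ is the largest number of edges in an $n$-vertex edge-ordered graph with no order-preserving copy of $H$. It is subquadratic exactly when $H$ has order chromatic number $2$.

We prove that every edge-ordered cycle $H$ of order chromatic number $2$ satisfies $\ex_<(n,H)\le n^{3/2+o(1)}$. The exponent is attained by a four-cycle, so this determines the largest subquadratic Tur\'an exponent of an edge-ordered cycle. Previously, such a bound was known only for length four.

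We also prove an edge-ordered K\H{o}v\'ari--S\'os--Tur\'an theorem, in which the saving in the exponent is optimal up to a factor of $2$, and a bound for edge-ordered subdivisions whose exponent depends only on the maximum degree.
\end{abstract}

\section{Introduction}

For a graph $H$, let $\ex(n,H)$ denote the largest number of edges in an $H$-free graph on $n$ vertices. The Erd\H{o}s--Stone theorem gives the asymptotics of this function when $\chi(H)\ge3$. For bipartite $H$, the basic estimate is the bound $\ex(n,K_{t,s})=O(n^{2-1/t})$ of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. F\"uredi \cite{F} extended it to all bipartite graphs with degrees at most $t$ on one side; see also \cite{AKS}.

An \emph{edge-ordered graph} is a graph together with a linear order $<$ on its edge set. We say that $G$ \emph{contains} $H$ if some embedding of $H$ into $G$ preserves the order of the edges. The \emph{extremal number} of $H$ is
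$$\ex_<(n,H)=\max\{|E(G)|: G\text{ is edge-ordered, has $n$ vertices and does not contain }H\}.$$
The general theory of this function was developed by Gerbner, Methuku, Nagy, P\'alv\"olgyi, Tardos and Vizer \cite{GMNPTV}. They introduced the \emph{order chromatic number} and proved that it governs $\ex_<(n,H)$ as in the Erd\H{o}s--Stone theorem. We need only the following consequence. Let $\Kc{r,q}$ be the complete bipartite graph with classes $\{u_1,\dots,u_r\}$ and $\{v_1,\dots,v_q\}$, in which the edges $u_iv_j$ are ordered lexicographically by $(i,j)$. Then $H$ has order chromatic number $2$ if and only if it is contained in some $\Kc{r,q}$. In every other case $\ex_<(n,H)=\Theta(n^2)$.

It is known how large the extremal number of a forest of order chromatic number $2$ can be. Kucheriya and Tardos \cite{KT} proved the upper bound $n2^{O(\sqrt{\log n})}$, and Janzer, Janzer, Methuku and Tardos \cite{JJMT} showed that it is best possible.

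As pointed out in \cite{JJMT}, graphs that contain a cycle are far less well understood. There is a unique edge-ordered four-cycle of order chromatic number $2$, namely $\Kc{2,2}$, also denoted by $C_4^{1243}$. The bound $O(n^{3/2}\log n)$ was proved for it in \cite{GMNPTV}, and the exact order $\Theta(n^{3/2})$ in \cite{JJMT}. For longer cycles, the only general upper bounds we know of come from Ramsey theory. Every edge-ordering of a large enough $K_{m,m}$ contains $H$ (see \cite{FG,BST,GMNPTV}), so $\ex_<(n,H)=O(n^{2-1/m})$. This exponent tends to $2$ with the length of the cycle.

The corresponding question for \emph{vertex}-ordered cycles of interval chromatic number $2$ has been answered. Pach and Tardos \cite{PT} found arbitrarily long ones with extremal number $\Omega(n^{4/3})$. Methuku and Tomon \cite{MT} proved the upper bound $O(n^{3/2})$ for a large class of them, and Janzer, Janzer, Magnan and Methuku \cite{JJMM} proved $n^{3/2+o(1)}$ for all of them. These arguments use that all neighbourhoods inherit their order from a single order of the vertices. In an edge-ordered graph, two vertices may order their common neighbours in unrelated ways.

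Our main result answers the question for edge-ordered cycles.

\begin{theorem}\label{thm:cycle}
If $H$ is an edge-ordered cycle of order chromatic number $2$, then
$$\ex_<(n,H)\le n^{3/2+o(1)}.$$
\end{theorem}

The four-cycle shows that $3/2$ cannot be replaced by a smaller constant. Thus the extremal number of an edge-ordered cycle is either $\Theta(n^2)$ or at most $n^{3/2+o(1)}$, and this gap is as wide as possible in terms of exponents. The exponent does not tend to $1$ for long cycles either: in Section~\ref{sect:remarks} we give cycles of every even length at least six with extremal number $\Omega(n^{4/3})$.

The same framework gives a version of the K\H{o}v\'ari--S\'os--Tur\'an theorem whose exponent does not depend on $s$.

\begin{theorem}\label{thm:kst}
For all integers $t,s\ge2$, we have $\ex_<(n,\Kc{t,s})=O\big(n^{2-\frac1{2t-1}}\big)$.
\end{theorem}

If $s>(t-1)!$, then $\ex_<(n,\Kc{t,s})\ge \ex(n,K_{t,s})=\Omega(n^{2-1/t})$ by \cite{ARS}. Hence the saving in the exponent is optimal up to a factor of $2$. Finally, we prove a bound of F\"uredi's type for subdivisions.

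\begin{theorem}\label{thm:sub}
Let $H$ be a subgraph of $\Kc{r,q}$ in which every $u_i$ has degree at most $2$ and every $v_j$ has degree at most $\Delta$. Then $\ex_<(n,H)=O\big(n^{2-\frac1{16\Delta^3}}\big)$.
\end{theorem}

Section~\ref{sect:blocks} contains a lemma used in all three proofs, followed by the proof of Theorem~\ref{thm:kst}. Theorem~\ref{thm:cycle} is proved in Section~\ref{sect:cycles} and Theorem~\ref{thm:sub} in Section~\ref{sect:sub}. Section~\ref{sect:remarks} discusses what remains open.

\subsection{Preliminaries}

We write $[h]=\{1,\dots,h\}$, and $N(x)$ for the neighbourhood of $x$. Besides Ramsey's theorem for hypergraphs, we use two classical results.
\begin{itemize}
\item (Erd\H{o}s and Szekeres \cite{ES}.) If a set of at least $\ell^2$ elements carries two linear orders, then on some $\ell$-element subset these orders are equal or opposite.
\item (Fishburn and Graham \cite{FG}.) For every $p$ there is $N$ such that every linear order on $[N]^p$ is lexicographic on some subgrid $A_1\times\dots\times A_p$ with $|A_1|=\dots=|A_p|=2$. Here the coordinates may be ranked in any order of significance, and each may be read increasingly or decreasingly.
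\end{itemize}

\section{Blocks and complete bipartite graphs}\label{sect:blocks}

We cut the edge order into intervals and show that many vertices must have large degree in many of them, as otherwise some interval would be too dense. Density increment arguments on blocks were used for zero-one matrices in \cite{MT} and for edge-ordered forests in \cite{KT}. We phrase ours using a subgraph of maximum density, as in \cite{T}.

\begin{lemma}\label{lem:blocks}
For every $0<\alpha<1$ and positive integer $h$, there is $c>0$ such that the following holds for all sufficiently large $C$. Let $G$ be an edge-ordered graph with $n$ vertices and at least $2Cn^{1+\alpha}$ edges. Then there are positive integers $m,d$, a real number $\rho$ with $C\le\rho\le m$, and a bipartite subgraph $F$ of $G$ with classes $X=X_1\sqcup\dots\sqcup X_h$ and $Y$, such that
\begin{enumerate}[label=(\roman*)]
\item $|X|\le m$, $\ cm\le|Y|\le m$, and $d\ge c\rho m^{\alpha}$;
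\item if $i<j$, then all edges of $F$ at $X_i$ precede all edges of $F$ at $X_j$;
\item every $y\in Y$ has exactly $d$ neighbours in each $X_i$;
\item every subgraph of $F$ with $v$ vertices has at most $\rho v^{1+\alpha}$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the bipartite subgraphs of $G$, choose $G'$ maximizing $\rho=|E(G')|/|V(G')|^{1+\alpha}$. Let it have $m$ vertices and $e=\rho m^{1+\alpha}$ edges. Some bipartite subgraph contains half of the edges of $G$, so $\rho\ge C$. Also $\rho\le m$, and (iv) holds for every subgraph of $G'$.

Put $K=\lceil(8h)^{(1+\alpha)/\alpha}\rceil$, and divide $E(G')$ into $K$ intervals of at least $e/(2K)$ edges each. Say that a vertex is \emph{active} in an interval if it is incident to at least $d_0=e/(4Km)$ of its edges. The inactive vertices cover at most $e/(4K)$ edges of the interval, so the active ones span at least $e/(4K)$ edges. By the maximality of $\rho$, the number of active vertices in each interval is at least
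$$m(4K)^{-1/(1+\alpha)}\ge \frac{2hm}{K}.$$
Summing over the intervals gives at least $2hm$. Vertices active in fewer than $h$ intervals contribute at most $hm$ to this sum, so at least $m/K$ vertices are active in $h$ or more intervals. By the pigeonhole principle, one class of $G'$ contains a set $Y_0$ of at least $m/(K2^{K+1})$ vertices that are all active in the same $h$ intervals $J_1<\dots<J_h$.

Let $X$ be the other class. Put each $x\in X$ into one of $X_1,\dots,X_h$, uniformly and independently. For $x\in X_i$, keep only those edges at $x$ that lie in $J_i$ and end in $Y_0$. This ensures (ii). For $y\in Y_0$, the number of remaining edges from $y$ to $X_i$ is binomial with mean at least $d_0/h$. By Chebyshev's inequality, it is less than $d_0/(2h)$ with probability at most $4h/d_0$. Since $d_0\ge C/(4K)$, this is at most $1/(2h)$ for large $C$.

Hence, in some outcome, at least half of the vertices of $Y_0$ keep at least $d=\lceil d_0/(2h)\rceil$ edges to every $X_i$. Let $Y$ be the set of these vertices, and delete surplus edges to obtain (iii). Then (i) holds with $c=\min\{1/(K2^{K+2}),\,1/(8Kh)\}$.
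\end{proof}

We call $X_1,\dots,X_h$ the \emph{blocks}. From now on, neighbourhoods are taken in $F$. Property (ii) has the following consequence for a subgraph $H$ of $\Kc{r,q}$. Suppose that an embedding of $H$ into $F$ sends $u_1,\dots,u_r$ to distinct blocks, in increasing order, and preserves the order of the edges at each $u_i$. Then it preserves the order of all edges.

\begin{proof}[Proof of Theorem~\ref{thm:kst}]
Apply Lemma~\ref{lem:blocks} with $h=2t-1$ and $\alpha=1-1/h$. The number of tuples $(y,x_1,\dots,x_h)$ with $y\in Y$ and $x_i\in N(y)\cap X_i$ is $|Y|d^h\ge c^{h+1}C^hm^h$. So some $x_1\in X_1,\dots,x_h\in X_h$ have at least $c^{h+1}C^h$ common neighbours. For large $C$, this is at least $s^{2^{h-1}}$.

Each $x_i$ orders these common neighbours according to the edges joining them to $x_i$. Applying the Erd\H{o}s--Szekeres theorem $h-1$ times, we find $s$ of them on which any two of the $h$ orders are equal or opposite. At least $t$ of the orders are then equal, and the corresponding vertices form a copy of $\Kc{t,s}$. (This last step is the usual argument for monotone subarrays; see \cite{BST}.)
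\end{proof}

\section{Cycles -- Proof of Theorem~\ref{thm:cycle}}\label{sect:cycles}

The four-cycle is covered by \cite{JJMT}. So let $H$ be a cycle of length $2k$ with $k\ge3$, viewed as a subgraph of $\Kc{k,k}$. Fix $0<\epsilon<1/4$. We prove that $\ex_<(n,H)=O(n^{3/2+\epsilon})$.

\subsection{Overview of the proof}

We first find many pairs $(y,z)$ of vertices of $Y$ that have a common neighbour in each of two fixed blocks. These two neighbours may order $y$ and $z$ in the same way or in opposite ways, and we have no control over which of the two is typical. However, a cycle of length at least six can make use of either: depending on the outcome, we select two different vertices $u_a,u_b$ of $H$ to be embedded into the two blocks.

Removing $u_a$ and $u_b$ leaves two paths. We start from a pair $(y,z)$, embed $u_a$ as its neighbour in the first block, and grow the two paths from $y$ and from $z$. Throughout, the two current endpoints form one of our pairs, so at the end $u_b$ can close the cycle in the second block. The idea of moving one coordinate at a time within a cleaned family is in the spirit of the treatment of grids in \cite{BJST}.

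\subsection{Proof of Theorem~\ref{thm:cycle}}

Apply Lemma~\ref{lem:blocks} with $\alpha=1/2+\epsilon$ and $h=3k$, where $C$ is sufficiently large in terms of $k$ and $\epsilon$. In particular, $m\ge C$ and $d\ge cC\sqrt m\ge\sqrt m$. Call two distinct vertices of $Y$ \emph{linked} if they have a common neighbour in $X_k$ and a common neighbour in $X_{2k}$.

\begin{claim}\label{cl:linked}
At least half of the vertices of $Y$ are linked to at least $\sqrt m$ vertices.
\end{claim}

\begin{proof}
Let $Y'$ be the set of vertices linked to fewer than $\sqrt m$ vertices, and suppose that $|Y'|\ge|Y|/2$. For $y,z\in Y$, let $\mu(y,z)$ be the number of pairs $(x,x')\in X_k\times X_{2k}$ such that $x$ and $x'$ are both adjacent to $y$ and to $z$. By (iii) and the Cauchy--Schwarz inequality,
$$\sum_{y,z\in Y'}\mu(y,z)=\sum_{(x,x')\in X_k\times X_{2k}}|N(x)\cap N(x')\cap Y'|^2\ge\frac{(|Y'|d^2)^2}{m^2}.$$
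Hence, by (i), some $y\in Y'$ satisfies
\begin{equation}\label{eq:lower}
\sum_{z\in Y}\mu(y,z)\ge\frac{cd^4}{2m}\ge\frac{c^3}{2}\rho^2d^2m^{2\epsilon}.
\end{equation}

Let $z_1,\dots,z_w$ be the vertices $z$ with $\mu(y,z)>0$, including $y$ itself. Then $w\le2\sqrt m\le2d$. Put $A=N(y)\cap(X_k\cup X_{2k})$, so that $|A|=2d$. Let $\tau_j=|N(z_j)\cap A|$, and choose the numbering so that $\tau_1\ge\dots\ge\tau_w$.

For $j\le w$, there are at least $j\tau_j$ edges between $A$ and $\{z_1,\dots,z_j\}$. Some $j$ vertices of $A$ are incident to at least a $j/(2d)$ fraction of them. By (iv),
$$\frac{j^2\tau_j}{2d}\le\rho(2j)^{1+\alpha}\le4\rho j^{1+\alpha},$$
that is, $\tau_j\le8\rho d\,j^{\epsilon-1/2}$. As $\mu(y,z_j)\le\tau_j^2$, we obtain
$$\sum_{z\in Y}\mu(y,z)\le64\rho^2d^2\sum_{j=1}^wj^{2\epsilon-1}\le\frac{32}{\epsilon}\rho^2d^2w^{2\epsilon}\le\frac{64}{\epsilon}\rho^2d^2m^{\epsilon}.$$
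Together with \eqref{eq:lower}, this gives $m^\epsilon\le128/(\epsilon c^3)$, which is false for large $C$.
\end{proof}

Write $y\to_i z$ if some $x\in X_i$ is adjacent to both $y$ and $z$ and $xy<xz$. By Claim~\ref{cl:linked}, there are at least $|Y|\sqrt m/4$ unordered linked pairs. Each can be written as $(y,z)$ with $y\to_kz$, and then $y\to_{2k}z$ or $z\to_{2k}y$. So there is a set $W_0$ of at least $|Y|\sqrt m/8$ ordered pairs for which one of the following holds.
\begin{description}
\item[Case 1.] Every $(y,z)\in W_0$ satisfies $y\to_kz$ and $y\to_{2k}z$.
\item[Case 2.] Every $(y,z)\in W_0$ satisfies $y\to_kz$ and $z\to_{2k}y$.
\end{description}

Next, we clean $W_0$. For $S\subseteq Y$, say that $y\in S$ is \emph{poor in $S$} if, for some $i\in[h]$, fewer than $k$ vertices $y'\in S$ satisfy $y\to_iy'$, or fewer than $k$ vertices $y'\in S$ satisfy $y'\to_iy$.

\begin{claim}\label{cl:poor}
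For every $S\subseteq Y$, at most $2hkm/d$ vertices are poor in $S$.
\end{claim}

\begin{proof}
Fix $i$, and suppose that fewer than $k$ vertices $y'\in S$ satisfy $y\to_iy'$. Then for each of the $d$ neighbours $x\in X_i$ of $y$, the edge $xy$ is one of the last $k$ edges between $x$ and $S$. There are at most $km$ such edges in total, so there are at most $km/d$ such vertices $y$. The other direction is symmetric, and there are $h$ choices of $i$.
\end{proof}

For $r\ge0$, let $W_{r+1}$ consist of those $(y,z)\in W_r$ for which $y$ is not poor in $\{y':(y',z)\in W_r\}$ and $z$ is not poor in $\{z':(y,z')\in W_r\}$. By Claim~\ref{cl:poor},
$$|W_r\setminus W_{r+1}|\le 2|Y|\cdot\frac{2hkm}{d}\le\frac{4hk}{cC}\,|Y|\sqrt m.$$
Therefore, $W_{k-2}$ is nonempty if $C>32hk^2/c$.

We now choose the two special vertices of $H$. Walk around $H$ in one direction. Call $u_i$ \emph{rising} if we enter it along the smaller of its two edges, and \emph{falling} otherwise. Passing through a rising vertex takes us from some $v_j$ to a vertex $v_{j'}$ with $j'>j$, while a falling vertex decreases the index. As the walk is closed, both types occur. As $k\ge3$, some two vertices have the same type.

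Choose $a<b$ such that $u_a$ and $u_b$ have different types in Case 1, and the same type in Case 2. The graph $H-\{u_a,u_b\}$ consists of two paths $P$ and $Q$, possibly single vertices, each joining a neighbour of $u_a$ to a neighbour of $u_b$. Name them so that the smaller edge at $u_a$ goes to $P$. Our walk passes from $P$ to $Q$ through one of $u_a,u_b$, and from $Q$ to $P$ through the other. Consequently,
\begin{equation}\label{eq:closing}
\text{the smaller edge at $u_b$ goes to $P$ in Case 1, and to $Q$ in Case 2.}
\end{equation}

Define $\beta(i)=k+i-a$ for $i<b$, and $\beta(i)=2k+i-b$ for $i\ge b$. This is an increasing map $[k]\to[3k]$ with $\beta(a)=k$ and $\beta(b)=2k$. We embed each $u_i$ into $X_{\beta(i)}$, preserving the order of its two edges.

Take any $(y,z)\in W_{k-2}$. Map the neighbours of $u_a$ in $P$ and $Q$ to $y$ and $z$, respectively. Map $u_a$ to a vertex of $X_k$ witnessing $y\to_kz$. Then embed the rest of $P$, and afterwards the rest of $Q$, two edges at a time. We maintain the following property: if $r$ of the vertices $u_i$ in $P\cup Q$ are not yet embedded, then the images $y,z$ of the current ends of $P$ and $Q$ satisfy $(y,z)\in W_r$. This holds initially, with $r=k-2$.

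Suppose that $r\ge1$, and that the next vertex of $P$ is $u_i$, followed by $v_j$. According to the order of the two edges at $u_i$, we need a vertex $y'$ with $y\to_{\beta(i)}y'$, or one with $y'\to_{\beta(i)}y$. Since $(y,z)\in W_r$, there are at least $k$ vertices $y'$ of the required kind with $(y',z)\in W_{r-1}$. Fewer than $k$ vertices of $Y$ have been used, so we can map $v_j$ to an unused one. We map $u_i$ to a witnessing vertex of $X_{\beta(i)}$, a block that has not been used before. A step along $Q$ is made in the same way, changing the second coordinate.

When both paths are complete, their ends form a pair in $W_0$. By \eqref{eq:closing}, this pair has a common neighbour in $X_{2k}$ whose two edges are in the order required for $u_b$. This completes a copy of $H$, and shows that $\ex_<(n,H)<2Cn^{3/2+\epsilon}$. \qed

\section{Subdivisions -- Proof of Theorem~\ref{thm:sub}}\label{sect:sub}

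By appending new vertices $u_i$ of degree one, we may assume that every $v_j$ has degree exactly $\Delta$. Put $s=16\Delta^3$ and $L=(q+3)s+r$. Apply Lemma~\ref{lem:blocks} with $\alpha=1-1/s$, where $h$ is sufficiently large in terms of $L$, and $C$ is sufficiently large in terms of $h$.

We choose one vertex in every block by dependent random choice \cite{AKS}, as neighbours of a random vertex $y$. If common neighbours of these vertices can be placed on prescribed sides of $y$, then $H$ is easy to embed. If not, a Ramsey argument shows that the orders at the chosen vertices are highly consistent, and this also yields $H$. A combination of dependent random choice and Ramsey's theorem was used for matrices in \cite{JJMM}.

\subsection{The random choice}

Choose $y\in Y$ uniformly, and then choose $x_i\in N(y)\cap X_i$ uniformly and independently for $i\in[h]$. For $S\subseteq[h]$, let $N_S$ be the common neighbourhood of the vertices $x_i$ with $i\in S$.

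Let $D=\{i_1<\dots<i_\Delta\}\subseteq[h]$ and $\sigma\in\{+1,-1\}^\Delta$. For distinct $z,z'\in N_D$, say that $z'$ is a \emph{$(D,\sigma)$-partner} of $z$ if, for every $l$, we have $x_{i_l}z<x_{i_l}z'$ exactly when $\sigma_l=+1$. Call $z$ \emph{$(D,\sigma)$-rich} if it has at least $q$ such partners. For an $s$-set $S\subseteq[h]$, the \emph{$S$-profile} of $z\in N_S$ is the set of pairs $(D,\sigma)$ with $D\subseteq S$ for which $z$ is $(D,\sigma)$-rich. The number of possible $S$-profiles is at most some $R=R(\Delta)$.

Let $M=\binom hs$ and fix $S$. The tuple $(y,(x_i)_{i\in S})$ is uniformly distributed over $|Y|d^s\ge c^{s+1}C^sm^s$ possibilities. Given $(x_i)_{i\in S}$, at most $RM$ vertices of $N_S$ have a profile that is shared by fewer than $M$ vertices. So the probability that $y$ is such a vertex is at most $RM/(c^{s+1}C^s)<1/M$.

Fix an outcome in which this happens for no $S$. We can then choose pairwise distinct vertices $z_S\in N_S$, one for each $s$-set $S\subseteq[h]$, such that $z_S$ has the same $S$-profile as $y$. By Ramsey's theorem, there is an $L$-element set $I\subseteq[h]$ with the following properties.
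\begin{enumerate}[label=(\alph*)]
\item For $D\subseteq I$, whether $y$ is $(D,\sigma)$-rich depends only on $\sigma$.
\item For distinct $s$-sets $S,S'\subseteq I$ and $i\in S\cap S'$, whether $x_iz_S<x_iz_{S'}$ depends only on the order type of $(S,S',i)$.
\end{enumerate}

Suppose first that $y$ is $(D,\sigma)$-rich for all $D\subseteq I$ and all $\sigma$. Map $u_1,\dots,u_r$ to vertices $x_i$ with $i\in I$, in increasing order. For each $v_j$, let $D$ be the set of indices of the images of its neighbours. Put $\sigma_l=-1$ if $v_j$ is joined to its $l$-th neighbour by the first edge at that neighbour, and $\sigma_l=+1$ otherwise. Map $v_j$ to an unused $(D,\sigma)$-partner of $y$. If $u_i$ has two edges and is mapped to $x$, then the image of its first edge precedes $xy$, and the image of its second edge follows $xy$. Hence we have found $H$.

By (a), we may now fix $\sigma$ such that $y$ is not $(D,\sigma)$-rich for any $D\subseteq I$.

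\subsection{Consistent orders}

It is convenient to work with sets of rationals. For $s$-sets $S,S'\subseteq\mathbb Q$ and $i\in S\cap S'$, write $S<_iS'$ if $(S,S',i)$ has one of the order types in (b) for which the inequality holds. Every configuration of at most $L$ rationals has an order-preserving copy in $I$. In particular, $<_i$ is a linear order on the $s$-sets containing $i$. Moreover, the following holds.
\begin{itemize}
\item[$(*)$] There are no distinct $S,S'$ and elements $i_1<\dots<i_\Delta$ of $S\cap S'$ such that, for every $l$, we have $S<_{i_l}S'$ exactly when $\sigma_l=+1$.
\end{itemize}
Indeed, by slightly moving an element of $S'\setminus S$ we would get $q$ such sets $S'$ for the same $S$. Copying this configuration into $I$, we would find that some $z_S$ is $(D,\sigma)$-rich with $D\subseteq S\subseteq I$. But $z_S$ has the same $S$-profile as $y$.

Let $S(p)$ denote the $p$-th smallest element of $S$.

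\begin{claim}\label{cl:dominant}
For every $p\in[s]$, there are $f(p)\in[s]\setminus\{p\}$ and $\gamma(p)\in\{+1,-1\}$ with the following property. If $S(p)=S'(p)=i$ and $\gamma(p)S(f(p))<\gamma(p)S'(f(p))$, then $S<_iS'$.
\end{claim}

\begin{proof}
Fix $S(p)=i$, and let the other $s-1$ elements of $S$ range over large finite subsets of disjoint intervals. The resulting sets form a grid ordered by $<_i$. By the Fishburn--Graham theorem, this order is lexicographic on some $2\times\dots\times2$ subgrid. Let $f(p)$ be its most significant coordinate, and let $\gamma(p)$ be the direction in which this coordinate is read.

Call $S,S'$ \emph{near} if $S(l)<S'(l+1)$ and $S'(l)<S(l+1)$ for all $l<s$. The order type of a near pair is determined by the signs of the numbers $S(l)-S'(l)$. So every near pair with $S(p)=S'(p)$ has the order type of a pair in the subgrid, and the claim holds for such pairs. In general, view $S$ and $S'$ as points of $\mathbb Q^s$ and divide the segment between them into short equal steps. Consecutive points are near, so the claim follows by transitivity.
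\end{proof}

Some value of $f$ has at least $8\Delta^2$ preimages. Suppose not. Then we can greedily choose $\Delta$ positions whose images under $f$ are distinct and are not among the chosen positions, because each choice excludes fewer than $16\Delta^2$ positions. List them as $p_1<\dots<p_\Delta$. Take any $S$, and obtain $S'$ by slightly moving $S(f(p_l))$ in the direction $\gamma(p_l)\sigma_l$, for every $l$. By Claim~\ref{cl:dominant}, the elements $i_l=S(p_l)$ violate $(*)$.

Therefore, there is a set $\Pi\subseteq[s]$ of size $2\Delta^2$ on which $f$ and $\gamma$ take constant values $f_0$ and $\gamma_0$, and whose elements all lie on the same side of $f_0$. Put $\kappa(S)=\gamma_0S(f_0)$. Call $p,p'\in\Pi$ \emph{compatible} if, whenever $S(p)=S'(p')=i$ and $\kappa(S)\ne\kappa(S')$, we have
$$S<_iS'\quad\Longleftrightarrow\quad\kappa(S)<\kappa(S').$$

\begin{claim}\label{cl:compatible}
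Compatibility is an equivalence relation. If $p,p'$ are not compatible, then either $T<_iT'$ whenever $T(p)=T'(p')=i$, or $T'<_iT$ whenever $T(p)=T'(p')=i$.
\end{claim}

\begin{proof}
Reflexivity is Claim~\ref{cl:dominant}, and symmetry is clear. Suppose that $p'$ is compatible with both $p$ and $p''$, and let $S(p)=S''(p'')=i$ with $\kappa(S)\ne\kappa(S'')$. As $\Pi$ lies on one side of $f_0$, there is $S'$ with $S'(p')=i$ and with $\kappa(S')$ strictly between $\kappa(S)$ and $\kappa(S'')$. Comparing both sets with $S'$ proves transitivity.

Now let $p,p'$ be incompatible. After exchanging them if necessary, there are $S,S'$ with $S(p)=S'(p')=i$ and $\kappa(S)<\kappa(S')$, but $S'<_iS$. Take any $T,T'$ with $T(p)=T'(p')$. Applying an increasing bijection of $\mathbb Q$ to $T$ and $T'$, we may assume that $T(p)=i$, and that $\kappa(T)$ and $\kappa(T')$ both lie strictly between $\kappa(S)$ and $\kappa(S')$. Claim~\ref{cl:dominant} then gives $T'<_iS'<_iS<_iT$.
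\end{proof}

There cannot be $2\Delta$ pairwise incompatible positions $p_1<\dots<p_{2\Delta}$. If there were, fix rationals $i_1<\dots<i_\Delta$. For each $l$, decide which of $S,S'$ should contain $i_l$ in position $p_{2l-1}$, the other containing it in position $p_{2l}$. Sets $S,S'$ with these positions exist for any such decisions. By Claim~\ref{cl:compatible}, the $l$-th decision lets us prescribe how $S$ and $S'$ compare in $<_{i_l}$. This contradicts $(*)$.

Since $|\Pi|=2\Delta^2$, there are pairwise compatible positions $p_1<\dots<p_\Delta$. Choose rationals $w_1,\dots,w_q$ with $\gamma_0w_1<\dots<\gamma_0w_q$, all smaller than $1$ if $f_0<p_1$, and all larger than $r$ otherwise. If $v_j$ has the neighbours $u_{i_1},\dots,u_{i_\Delta}$, where $i_1<\dots<i_\Delta$, choose an $s$-set $S_j\subseteq\mathbb Q$ with
$$S_j(f_0)=w_j\qquad\text{and}\qquad S_j(p_l)=i_l\quad\text{for all }l.$$
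These sets are distinct. By compatibility, if $j<j'$ and $u_i$ is adjacent to both $v_j$ and $v_{j'}$, then $S_j<_iS_{j'}$. Take an increasing map $\iota:[r]\cup S_1\cup\dots\cup S_q\to I$. Then $u_i\mapsto x_{\iota(i)}$ and $v_j\mapsto z_{\iota(S_j)}$ define a copy of $H$. \qed

\section{Concluding remarks}\label{sect:remarks}

The point--line construction of Pach and Tardos \cite{PT} also works for edge-ordered cycles. For $k\ge3$, let $H_k\subseteq\Kc{k,k}$ be the cycle in which $u_i$ is joined to $v_i$ and $v_{i+1}$ for $i<k$, and $u_k$ is joined to $v_1$ and $v_k$. Consider the incidence graph of the points of $[N]\times[2N^2]$ and the lines $y=ax+b$ with $(a,b)\in[N]\times[N^2]$. It has $3N^3$ vertices and $N^4$ edges. Order the edges lexicographically by $(a,b,x)$.

The edges at a line are consecutive, while the two edges of $H_k$ at $v_1$ are not. So in a copy of $H_k$, the $v_j$ would be points, listed from left to right, and the $u_i$ would be lines with slopes $a_1<a_2\le\dots\le a_k$. But $a_k$ would also be a weighted average of $a_1,\dots,a_{k-1}$ with positive weights, which is impossible. Hence
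$$\Omega(n^{4/3})\le\ex_<(n,H_k)\le n^{3/2+o(1)}.$$
We have not determined the exponent of any individual cycle of length at least six, and our proof does not remove the $o(1)$ term in Theorem~\ref{thm:cycle}. It seems likely that the four-cycle is the only extremal one.

\begin{conjecture}
There is $\delta>0$ such that $\ex_<(n,H)=O(n^{3/2-\delta})$ for every edge-ordered cycle $H$ of order chromatic number $2$ and length at least six.
\end{conjecture}

In the proof of Theorem~\ref{thm:sub}, the bound on the degrees of the $u_i$ is needed only in the case where $y$ is rich for all patterns. Removing it would give a full edge-ordered counterpart of F\"uredi's theorem, up to the value of the exponent.

\begin{conjecture}
For every $\Delta$ there is $\delta>0$ such that $\ex_<(n,H)=O(n^{2-\delta})$ whenever $H$ is a subgraph of some $\Kc{r,q}$ in which every $v_j$ has degree at most $\Delta$.
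\end{conjecture}

\end{document}
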